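\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{propABC}{Proposition}
\renewcommand{\thepropABC}{\Alph{propABC}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ps}{p_{\mathsf S}}
\newcommand{\pc}{p_{\mathsf C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exhaustive results for $\Delta^s u=\pm u^\alpha$ in $\R^n$]{Exhaustive existence and non-existence results for polyharmonic equations of arbitrary real order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the equations
\[
(-\Delta)^s u=\pm u^\alpha\quad\text{in }\R^n
\]
have a positive solution, for every $n\ge1$, every real $s>0$ and every $\alpha\in\R$. We do so for smooth solutions and for non-negative weak solutions. Ng\^o, Nguyen, Phan and Ye had settled the case of classical solutions and integer $s$. We also treat general nonlinearities. For instance, if $m$ is even and $f$ is any positive continuous function, then $\Delta^m u=-f(u)$ has a positive entire solution if and only if $n\ge3$ and $\int_1^\infty f(t)\,t^{\frac1{m-1}-1}dt<\infty$.
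\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability of
\begin{equation}\label{main}
\Delta^s u=\pm u^\alpha\quad\text{in }\R^n,
\end{equation}
where $n\ge1$, $\alpha\in\R$, and $s$ is any positive real number. We always write
\[
s=k+\sigma,\qquad k\in\{0,1,2,\dots\},\quad 0<\sigma\le1,
\]
and
\[
\Delta^s:=(-1)^{k+1}(-\Delta)^s=-(-\Delta)^\sigma\Delta^k,
\]
where $(-\Delta)^s$ has symbol $|\xi|^{2s}$. If $s=m$ is an integer, then $k=m-1$, $\sigma=1$, and $\Delta^s$ is the usual operator $\Delta^m$.

For integer $s$, Ng\^o, Nguyen, Phan and Ye \cite{NNPY} found all the parameters for which \eqref{main} has a positive classical solution. The other orders are just as natural in conformal geometry. Whenever $s-n/2$ is not a non-negative integer, a multiple of $(1+|x|^2)^{s-n/2}$ solves one of the equations \eqref{main} with $\alpha=(n+2s)/(n-2s)$. When $2s>n$, this exponent is negative, the solution is unbounded, and both signs occur. To our knowledge, the results available for general $s$ mostly concern the equation $(-\Delta)^su=u^\alpha$ in situations where every solution is a Riesz potential.

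Our purpose is to give the full answer for every $s>0$. The only condition imposed at infinity is the one needed to define the operator. We also drop the regularity assumption of \cite{NNPY}, and we replace the threshold $\alpha<-1/(m-1)$ found there by a criterion valid for every positive continuous nonlinearity.

Section \ref{sec2} recalls earlier work and states the results. Section \ref{sec3} contains the linear tools, and Section \ref{sec4} the proofs. In Section \ref{sec5} we deduce a maximum principle.

\section{Statement of main results}\label{sec2}

Let $\omega(x)=(1+|x|)^{-n-2s}$ and $\cL_s=L^1(\R^n,\omega\,dx)$. Throughout, $f:(0,\infty)\to(0,\infty)$ is continuous and $f(0)$ is any element of $[0,\infty]$. For powers, $0^\alpha$ is $0$, $1$ or $\infty$ according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. A \emph{weak solution} of
\begin{equation}\label{eqf}
\Delta^su=\eps f(u)\quad\text{in }\R^n,\qquad \eps\in\{-1,1\},
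\end{equation}
is a function $u\ge0$, $u\not\equiv0$, such that $u,f(u)\in L^1_{\rm loc}$, $u\in\cL_s$ if $s$ is not an integer, and
\[
\int u\,\Delta^s\phi\,dx=\eps\int f(u)\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\R^n).
\]
For non-integer $s$ and $\int\phi\ne0$, $|\Delta^s\phi|$ is comparable to $\omega$ at infinity. Thus $u\in\cL_s$ is exactly what makes the left-hand side meaningful. Nothing is assumed at infinity when $s$ is an integer.

\subsection{Some known results}

If $n>2s$, we put
\[
\ps(s)=\frac{n+2s}{n-2s},\qquad \pc(s)=\frac n{n-2s},
\]
and we denote by $I_{2s}g=c_{n,s}|x|^{2s-n}*g$ the Riesz potential, which inverts $(-\Delta)^s$. If $n\le2s$, we put $\ps(s)=\pc(s)=\infty$. The following is contained in \cite[Theorems 2.1 and 2.2]{NNPY}.

\begin{propABC}\label{A}
Let $m\ge1$ be an integer. The equation $\Delta^mu=-u^\alpha$ has a positive classical solution exactly when $m\ge2$, $n\ge3$ and $\alpha<-1/(m-1)$, or $m$ is odd and $\alpha\ge\ps(m)$. The equation $\Delta^mu=u^\alpha$ has one exactly when $\alpha\le1$, or $m$ is even and $\alpha\ge\ps(m)$.
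\end{propABC}

Of this statement we use only the existence of solutions to $\Delta^mu=u^\alpha$ for $\alpha\le1$. We also need the following consequence of a theorem of Y.Y. Li \cite[Theorem 1.4]{Li}.

\begin{propABC}\label{B}
Let $0<2s<n$. The equation $u=I_{2s}(u^\alpha)$ has no positive measurable solution $u\not\equiv\infty$ if $0<\alpha<\pc(s)$. It has no positive locally bounded solution if $0<\alpha<\ps(s)$.
\end{propABC}

The closest results for real orders are those of Yang \cite{Yang} and of Cao, Dai and Qin \cite{CDQ}. Yang works in $\cL_s$ and treats $(-\Delta)^su=u^\alpha$ with $2s<n$ and $\alpha>1$. He shows that continuous solutions are Riesz potentials and that $\ps(s)$ is the threshold for existence; see \cite{XY} for further representation results. Cao, Dai and Qin take non-integer $s>1$ and allow general right-hand sides, including sublinear and negative powers. They show that classical non-negative solutions of $(-\Delta)^su\ge0$ are represented by Riesz potentials when $2s<n$, and they prove non-existence when $3\le n\le 2s$. However, they assume $u\in\cL_\sigma$, which excludes all the unbounded solutions constructed below for $s>1$.

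For integer $m$ and $\alpha>1$, the role of $\pc$ for weak solutions of $(-\Delta)^mu=u^\alpha$ is known from the work of Ng\^o and Ye \cite{NY}. Extensions in other directions, to weights and to systems, can be found in \cite{GN,Le,NY}.

\subsection{Exhaustive results for $\Delta^su=-u^\alpha$}

\begin{theorem}\label{thmMinus}
Let $n\ge1$, $s>0$ and $\alpha\in\R$. Consider the condition
\begin{equation}\label{condMinus}
s>1,\qquad n>2\sigma,\qquad \alpha<-\sigma/k.
\end{equation}
\begin{itemize}
\item[(i)] The equation $\Delta^su=-u^\alpha$ has a smooth positive solution if and only if \eqref{condMinus} holds, or $k$ is even and $\alpha\ge\ps(s)$. In all other cases it has no locally bounded weak solution.
\item[(ii)] It has a weak solution if and only if \eqref{condMinus} holds, or $k$ is even and $\alpha>\pc(s)$.
\end{itemize}
\end{theorem}

For example, $(-\Delta)^{3/2}u=-u^\alpha$ is solvable exactly when $n\ge2$ and $\alpha<-1/2$. Note that the threshold $-\sigma/k$ jumps as $s$ crosses an integer. Also, solutions can exist in dimensions one and two, which never happens for integer $s$.

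\subsection{Exhaustive results for $\Delta^su=u^\alpha$}

\begin{theorem}\label{thmPlus}
Let $n\ge1$, $s>0$ and $\alpha\in\R$. Consider the condition
\begin{equation}\label{condPlus}
\alpha<0,\qquad\text{or}\qquad s\text{ is an integer and }\alpha\le1.
\end{equation}
\begin{itemize}
\item[(i)] The equation $\Delta^su=u^\alpha$ has a smooth positive solution if and only if \eqref{condPlus} holds, or $k$ is odd and $\alpha\ge\ps(s)$. In all other cases it has no locally bounded weak solution.
\item[(ii)] It has a weak solution if and only if \eqref{condPlus} holds, or $k$ is odd and $\alpha>\pc(s)$.
\end{itemize}
\end{theorem}

The table shows when a smooth positive solution exists.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
&$\alpha<0$&$0\le\alpha\le1$&$\alpha>1$\\ \hline
$\Delta^su=-u^\alpha$&iff \eqref{condMinus}&never&iff $k$ even, $\alpha\ge\ps(s)$\\ \hline
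$\Delta^su=u^\alpha$&always&iff $s$ is an integer&iff $k$ odd, $\alpha\ge\ps(s)$\\ \hline
\end{tabular}
\end{center}

For integer $s$ and $0\le\alpha\le1$ with $(\alpha,s)\ne(1,1)$, the equation $\Delta^su=u^\alpha$ has non-trivial non-negative solutions that vanish somewhere \cite[Proposition 2.2]{NNPY}. There are no such solutions for other orders.

\begin{proposition}\label{MP}
If $s$ is not an integer and $\alpha\ge0$, then every continuous weak solution of \eqref{main} is positive.
\end{proposition}

\subsection{Results for general nonlinearities}

We call $u$ \emph{bounded in mean} if $\sup_{r\ge1}r^{-n}\int_{B_r}u<\infty$, and \emph{growing} otherwise. The two theorems above will be derived from the next one.

\begin{theorem}\label{thmf}
Let $n\ge1$, $s>0$, and let $f:(0,\infty)\to(0,\infty)$ be continuous.
\begin{itemize}
\item[(i)] If a weak solution $u$ of \eqref{eqf} is bounded in mean, then $n>2s$, $\eps=(-1)^{k+1}$, $\liminf_{t\to0^+}f(t)=0$, and $u=I_{2s}f(u)$ a.e.
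\item[(ii)] The equation $\Delta^su=-f(u)$ has a growing weak solution if and only if
\begin{equation}\label{crit}
s>1,\qquad n>2\sigma,\qquad\int_1^\infty f(t)\,t^{\frac\sigma k-1}dt<\infty.
\end{equation}
\item[(iii)] Let $s$ not be an integer. If $\Delta^su=f(u)$ has a growing weak solution, then $\liminf_{t\to\infty}f(t)=0$. The converse holds if $f$ is monotone near infinity.
\end{itemize}
The solutions constructed in {\rm(ii)} and {\rm(iii)} are positive, continuous and radial, and they tend to infinity.
\end{theorem}

If $k$ is odd, parts (i) and (ii) show that \eqref{crit} is necessary and sufficient for $\Delta^su=-f(u)$ to have any solution at all. Thus $\Delta^2u+f(u)=0$ has a positive entire solution if and only if $n\ge3$ and $f\in L^1(1,\infty)$. No monotonicity, convexity or growth condition on $f$ is involved. In \cite{NNPY}, negative powers are handled by Jensen's inequality and sublinear powers by Moser iteration. Here one estimate on the level sets of $u$ covers every $f$.

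The classification is complete for powers, but Theorem \ref{thmf} does not settle every case for general $f$. It does not decide when $u=I_{2s}f(u)$ is solvable. Part (iii) gives no criterion for oscillating $f$ or for integer $s$.

\section{Preliminaries}\label{sec3}

We write $B_r=B_r(0)$, and $\langle v\rangle_B$ for the mean of $v$ over a ball $B$. Radial functions are identified with their profiles. The letters $c,C$ denote positive constants. For $0\le u\in\cL_s$ we set
\[
A(x,r)=\langle u\rangle_{B_r(x)},\qquad
M(x,r)=\int u(x+ry)\omega(y)\,dy=\int\frac{r^{2s}u(y)\,dy}{(r+|x-y|)^{n+2s}},
\]
and $A(r)=A(0,r)$, $M(r)=M(0,r)$. Clearly $M(r)\le2^nM(2r)$, and $M(x,r)\le CM(r)$ if $|x|\le r$. A dyadic decomposition gives
\begin{equation}\label{dyadic}
M(r)\le C\sum_{i\ge0}4^{-si}A(2^ir).
\end{equation}

We use two standard facts. First, for $\tau>0$ and $\phi$ in the Schwartz class $\mathcal S$,
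\begin{equation}\label{decay}
|D^j(-\Delta)^\tau\phi(x)|\le C(1+|x|)^{-n-2\tau-j},
\end{equation}
with $C$ controlled by finitely many seminorms of $\phi$. Second, for $0<2\tau<n$ and $g\ge0$,
\begin{equation}\label{riesz}
\langle I_{2\tau}g\rangle_{B_r}\le C\int g(y)(r+|y|)^{2\tau-n}dy.
\end{equation}
If the right-hand side is finite, then $I_{2\tau}g\in\cL_\tau$, and $(-\Delta)^\tau I_{2\tau}g=g$ by Fubini's theorem.

The first two lemmas concern the linear situation
\begin{equation}\label{lin}
0\le u\in\cL_s,\qquad 0\le g\in L^1_{\rm loc},\qquad \Delta^su=\eps g\quad\text{in }\mathcal D'(\R^n).
\end{equation}
Their constants do not depend on $u$, $g$, $x$ or $r$.

\begin{lemma}\label{lemEst}
Assume \eqref{lin}. Then $g\in\cL_s$, and the equation can be tested with functions in $\mathcal S$. There is $\gamma=\gamma(n,s)>0$ such that, for every $B=B_r(x)$ and $t\ge0$,
\begin{gather}
r^{2s}\langle g\rangle_B\le CM(x,r),\label{estg}\\
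A(x,r)\le t+C\Big(\frac{|B\cap\{u>t\}|}{|B|}\Big)^{\gamma}M(x,r).\label{estA}
\end{gather}
If $s>1$, then moreover $u\in W^{2,1}_{\rm loc}$ and
\begin{equation}\label{estD}
r\langle|\nabla u|\rangle_B+r^2\langle|\Delta u|\rangle_B\le CM(x,r).
\end{equation}
\end{lemma}

\begin{proof}
By translation and scaling, assume $B=B_1$. Test the equation with the translates of a fixed $\phi\in C_c^\infty$ such that $\phi\ge\mathbf 1_{B_1}$. By \eqref{decay}, $\int_{B_1(z)}g\le C(\omega*u)(z)$. Integrating against $\omega(z)\,dz$ and using $\omega*\omega\le C\omega$, we get $\|g\|_{\cL_s}\le C\|u\|_{\cL_s}$. This proves \eqref{estg}. By \eqref{decay} and density, test functions in $\mathcal S$ are now allowed.

Let $\zeta\in\mathcal S$ be radial, with $\widehat\zeta$ compactly supported and equal to $1$ near $0$. Define $E$ by $\widehat E=(1-\widehat\zeta)|\xi|^{-2s}$. Testing with $E*\phi\in\mathcal S$ gives
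\begin{equation}\label{param}
u=\zeta*u+(-1)^{k+1}\eps\,E*g.
\end{equation}
As $\widehat E$ is a smooth symbol of order $-2s$, the kernel $E$ is smooth away from $0$ and decays rapidly with all its derivatives. For $j<2s$, the distribution $D^jE$ is a function which is $O(|x|^{\beta-n})$ near $0$ for some $\beta>0$. Hence, for some $p>1$ and all $j<2s$,
\[
\|D^jE(\cdot-y)\|_{L^p(B_1)}\le C\omega(y),
\]
and likewise for $\zeta$. Minkowski's inequality yields $\|D^ju\|_{L^p(B_1)}\le C\|u\|_{\cL_s}$ for $j<2s$. This contains \eqref{estD}. The case $j=0$ and H\"older's inequality give \eqref{estA} with $\gamma=1-1/p$.
\end{proof}

Spherical means reduce $\Delta^m$ to an ordinary differential operator. The next lemma provides a positive mean which does the same for $\Delta^s$. It is a relative of the weighted exterior spherical mean used for $(-\Delta)^\sigma$ in \cite{CDQ}. Let $W_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}$. For fixed $x$, put $H(T)=H_x(T)=W_T*u(x)$ if $\sigma=1$, and
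\[
H(T)=H_x(T)=\frac1{\Gamma(1-\sigma)}\int_1^\infty\frac{W_{\lambda T}*u(x)}{\lambda^{k+1}(\lambda-1)^\sigma}\,d\lambda\qquad\text{if }\sigma<1.
\]

\begin{lemma}\label{lemH}
Assume \eqref{lin}. Then $H$ is smooth on $(0,\infty)$ and
\begin{equation}\label{ode}
H^{(k+1)}(T)=\eps\,T^{\sigma-1}\,W_T*g(x).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $cA(x,r)\le H(r^2)\le CM(x,r)$;
\item[(b)] $H(0^+)=\Gamma(s)u(x)/k!$ if $x$ is a Lebesgue point of $u$;
\item[(c)] $T^{n/2}H(T)$ is non-decreasing, $|H^{(j)}(T)|\le C_jT^{-j}H(2T)$, and $|\nabla_xH_x(T)|\le CT^{-1/2}H_x(2T)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $H(r^2)=\int u(x+ry)Q(y)\,dy$, where $Q=W_1$ if $\sigma=1$, and otherwise
\[
Q=\frac1{\Gamma(1-\sigma)}\int_1^\infty W_\lambda\,\lambda^{-k-1}(\lambda-1)^{-\sigma}d\lambda .
\]
The function $Q$ is positive and radially decreasing, with $Q\le C\omega$ and $\int Q=\Gamma(s)/k!$. This gives (a). It also gives (b), since the part of $u$ outside $B_1(x)$ contributes $O(r^{2s})$ as $r\to0$.

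The function $t^{n/2}W_t$ is non-decreasing in $t$, and
\[
|\partial_t^jW_t|\le C_jt^{-j}W_{2t},\qquad|\nabla W_t|\le Ct^{-1/2}W_{2t}.
\]
These facts give (c). They also justify differentiation under the integral sign and the use of Fubini's theorem below.

For $\sigma=1$, \eqref{ode} follows from $\partial_tW_t=\Delta W_t$. For $\sigma<1$, we differentiate $k+1$ times and put $t=\lambda T$. This gives $H^{(k+1)}(T)=T^{\sigma-1}Z_T*u(x)$, where
\[
Z_T=\frac1{\Gamma(1-\sigma)}\int_T^\infty(t-T)^{-\sigma}\,\partial_t^{k+1}W_t\,dt.
\]
The Fourier transform of $Z_T$ is $(-|\xi|^2)^{k+1}|\xi|^{2\sigma-2}e^{-T|\xi|^2}$. Thus $Z_T=\Delta^sW_T$, and we conclude by testing the equation with $W_T(x-\cdot)$.
\end{proof}

The remaining tools serve to construct solutions. For a continuous radial function $w$, define the radial function $Jw$ by
\[
Jw(0)=0,\qquad (Jw)'(r)=\frac rn\langle w\rangle_{B_r}.
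\]
Then $\Delta Jw=w$.

\begin{lemma}\label{lemComp}
If $u\in\cL_s$ and $\Delta^ku=w\in\cL_\sigma$, then $\Delta^su=-(-\Delta)^\sigma w$.
\end{lemma}

\begin{proof}
Let $\phi,\chi\in C_c^\infty$ with $\chi=1$ near $0$, and put $\phi_R=\chi(\cdot/R)(-\Delta)^\sigma\phi$. Then $\int w\phi_R=\int u\,\Delta^k\phi_R$. By \eqref{decay}, $|\Delta^k\phi_R|\le C\omega$ uniformly in $R\ge1$. Let $R\to\infty$ and use dominated convergence.
\end{proof}

Now let $0<\tau<\max\{1,n/2\}$, and let $\Phi$ be the fundamental solution of $(-\Delta)^\tau$; see for instance \cite[Section 5]{AJS}. It equals $c|x|^{2\tau-n}$ if $2\tau<n$. For $n=1$ it equals $-c\log|x|$ if $\tau=1/2$, and $-c|x|^{2\tau-1}$ if $\tau>1/2$. In each case $\Phi$ is strictly decreasing in $|x|$. Put
\[
\psi(x)=\int_{B_1}\Phi-\int_{B_1(x)}\Phi .
\]
This function is radial and continuous, and $(-\Delta)^\tau\psi=-\mathbf 1_{B_1}$. It is smooth in $B_1$, so $\psi(r)=O(r^2)$ as $r\to0$. It is strictly increasing: for $0\le r<r'$, the reflection exchanging $re_1$ and $r'e_1$ maps $B_1(r'e_1)\setminus B_1(re_1)$ onto $B_1(re_1)\setminus B_1(r'e_1)$ and moves each point of the first set closer to the origin.

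Let $\mathcal M$ be the set of continuous non-increasing functions $g:[0,\infty)\to[0,\infty)$ tending to $0$. For $g\in\mathcal M$, the measure $\nu_g=-dg$ on $(0,\infty)$ has mass $g(0)$, and $g=\int\mathbf 1_{B_\rho}\,d\nu_g(\rho)$. We define
\begin{equation}\label{K}
K_\tau g(r)=\int_0^\infty\rho^{2\tau}\psi(r/\rho)\,d\nu_g(\rho).
\end{equation}
This function is non-negative and non-decreasing. If $g$ has compact support, then
\begin{equation}\label{K2}
K_\tau g=\Phi*g(0)-\Phi*g.
\end{equation}

\begin{lemma}\label{lemK}
Let $0<\tau<1$.
\begin{itemize}
\item[(a)] If $g\in\mathcal M$, then $K_\tau g\in\cL_\tau$ and $(-\Delta)^\tau K_\tau g=-g$.
\item[(b)] For each $C>0$, the set $\{K_\tau g:g\in\mathcal M,\ g(0)\le C\}$ is relatively compact in $C_{\rm loc}[0,\infty)$.
\item[(c)] If $g_j,g\in\mathcal M$ and $g_j\to g$ pointwise, then $K_\tau g_j\to K_\tau g$ pointwise.
\end{itemize}
\end{lemma}

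\begin{proof}
The function $\vartheta(z)=z^{-2\tau}\psi(z)$ is continuous on $(0,\infty)$ and tends to $0$ at a power rate at both ends. We have $K_\tau g(r)=r^{2\tau}\int\vartheta(r/\rho)\,d\nu_g(\rho)$. Hence
\[
\int_0^\infty K_\tau g(r)\,r^{-1-2\tau}dr=g(0)\int_0^\infty\vartheta(z)\frac{dz}z<\infty,
\]
and (a) follows from Fubini's theorem. Since $\vartheta$ is bounded and uniformly continuous in $\log z$, (b) follows from the Arzel\`a--Ascoli theorem. In (c), the measures $\nu_{g_j}$ have bounded mass and converge vaguely to $\nu_g$, while $\rho\mapsto\vartheta(r/\rho)$ belongs to $C_0(0,\infty)$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Solutions which are bounded in mean}

\begin{proof}[Proof of Theorem \ref{thmf}(i)]
Put $g=f(u)\not\equiv0$ and $\eps'=(-1)^{k+1}\eps$. By \eqref{dyadic}, $u\in\cL_s$ and $M(r)$ is bounded for $r\ge1$. By Lemma \ref{lemH}, each $H_x$ is bounded at infinity, and $H_x^{(j)}(T)\to0$ as $T\to\infty$ for $j\ge1$. Integrating \eqref{ode} $k$ times from infinity, we see that $H_x$ is monotone. One more integration gives
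\[
H_x(T)=H_x(\infty)+\frac{\eps'}{k!}\int_T^\infty(t-T)^kt^{\sigma-1}\,W_t*g(x)\,dt.
\]
The finite limit $H_x(\infty)$ is independent of $x$, by the gradient bound in Lemma \ref{lemH}(c). Letting $T\to0$, we find a constant $\ell\ge0$ such that
\[
u(x)=\ell+\frac{\eps'}{\Gamma(s)}\int_0^\infty t^{s-1}\,W_t*g(x)\,dt\qquad\text{for a.e. }x.
\]
The kernel $\Gamma(s)^{-1}\int_0^\infty t^{s-1}W_t\,dt$ is identically infinite if $n\le2s$, and it is the Riesz kernel otherwise. Therefore $n>2s$, $u=\ell+\eps'I_{2s}g$, and $\int g(y)(1+|y|)^{2s-n}dy<\infty$.

By \eqref{riesz} and \eqref{estg}, $\langle I_{2s}g+g\rangle_{B_r}\to0$ as $r\to\infty$. So there are points $x_j$ such that $0<|u(x_j)-\ell|\to0$ and $f(u(x_j))\to0$. As $f$ is positive and continuous on $(0,\infty)$, this forces $\ell=0$. Hence $\eps'=1$ and $\liminf_{t\to0^+}f(t)=0$.
\end{proof}

\subsection{Non-existence results for $\Delta^su=-f(u)$}

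Step 3 of the next proof combines two classical devices: the energy bound for truncations used for equations with $L^1$ data \cite{BG}, and De Giorgi's lower bound for the measure of an intermediate level set.

\begin{proposition}\label{necMinus}
If $\Delta^su=-f(u)$ has a growing weak solution, then \eqref{crit} holds.
\end{proposition}

\begin{proof}
Put $g=f(u)\not\equiv0$. We first check that $u\in\cL_s$ also when $s=m$ is an integer. A smooth function $v$ with $\Delta^mv\le0$ has spherical means at most $C(1+r)^{2m-2}$, by repeated radial integration \cite[Lemma 3.2]{NNPY}. Applying this to a mollification of $u$, we get $A(r)\le Cr^{2m-2}$ for $r\ge1$. Thus \eqref{lin} holds in all cases. Let $H=H_0$, so that $H>0$ and $H^{(k+1)}<0$.

\smallskip
\noindent\textbf{Step 1}. We show that $n>2\sigma$ and
\begin{equation}\label{mass}
\int f(u(y))\,(1+|y|)^{2\sigma-n}dy<\infty.
\end{equation}
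The function $H^{(k)}$ is decreasing. It is non-negative, for otherwise $H$ would become negative. So \eqref{ode} gives
\[
\int g(y)\int_1^\infty T^{\sigma-1}W_T(y)\,dT\,dy\le H^{(k)}(1).
\]
The inner integral is infinite if $n\le2\sigma$, and it is at least $c(1+|y|)^{2\sigma-n}$ otherwise. The claim follows.

\smallskip
\noindent\textbf{Step 2}. We show that $k\ge1$, that $A(r)\to\infty$ as $r\to\infty$, and that
\begin{equation}\label{doubling}
M(2r)\le CA(r),\qquad A(r)\le Cr^{2k}\qquad\text{for }r\ge1.
\end{equation}
Given $T>0$, let $P$ be the polynomial of degree at most $k$ that agrees with $H$ at the points $2^{-i}T$, $0\le i\le k$. Since $H^{(k+1)}<0$, the formula for the interpolation error gives $H\le P$ on $[T,\infty)$. The values of $H$ at the nodes lie between $0$ and $CH(T)$, by Lemma \ref{lemH}(c). Lagrange's formula therefore yields
\begin{equation}\label{Hd}
H(\lambda T)\le C\lambda^kH(T)\qquad\text{for }\lambda\ge1,\ T>0.
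\end{equation}
With Lemma \ref{lemH}(a), this gives $A(r)\le Cr^{2k}$ for $r\ge1$. As $u$ is growing, $k\ge1$.

By \eqref{Hd}, the $i$-th term of the series in \eqref{dyadic} is at most $C4^{-\sigma i}H(r^2)$. Hence $M(r)\le CH(r^2)$ and, for every integer $N\ge1$,
\[
H(r^2)\le CM(r)\le C_NA(2^Nr)+C4^{-\sigma N}H(r^2).
\]
Fix $N$ so large that the last term can be absorbed, and replace $r$ by $2^{-N}r$. Using \eqref{Hd} again, we get
\[
M(2r)\le CH(4r^2)\le CH(4^{-N}r^2)\le CA(r).
\]
Finally, $H'$ has at most $k$ zeros by Rolle's theorem. So the unbounded function $H$ is eventually monotone and tends to infinity. By the last display, so does $A$.

\smallskip
\noindent\textbf{Step 3}. We bound the distribution of $u$ from below. Let
\[
\theta(r,t)=|B_r\cap\{u>t\}|/|B_r|.
\]
By \eqref{estA} and \eqref{doubling}, there is $\delta\in(0,1/2]$ such that $\theta(r,A(r)/2)\ge2\delta$ for all $r\ge1$.

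Fix $t>t_0:=A(1)/\delta$. The constants below do not depend on $t$. We have $\theta(1,t)<\delta$, while $\theta(r,t)\ge2\delta$ for large $r$. By continuity, $\theta(r,t)=\delta$ for some $r>1$. For this $r$ we have $\delta t\le A(r)<2t$, and \eqref{doubling} gives
\begin{equation}\label{rt}
M(2r)\le Ct,\qquad r\ge c\,t^{1/(2k)}.
\end{equation}

For $\eta>0$ let $v_\eta=\min\{(u-t)_+,\eta\}$. Take $\chi\in C_c^\infty(B_{2r})$ with $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|\nabla\chi|\le C/r$. Then
\[
\int_{B_r}|\nabla v_\eta|^2\le\eta\int|\operatorname{div}(\chi\nabla u)|\le C\eta\,r^{n-2}t.
\]
For smooth $u$, the first inequality follows from $|\nabla v_\eta|^2=\nabla u\cdot\nabla v_\eta$ by integration by parts. It extends to $u\in W^{2,1}_{\rm loc}$ by mollification and lower semicontinuity. The second inequality follows from \eqref{estD} and \eqref{rt}.

As $\eta\to0$, $v_\eta/\eta$ tends to $\mathbf 1_{\{u>t\}}$ in $L^1(B_r)$. Since $\theta(r,t)=\delta$, the $L^1$ Poincar\'e inequality gives
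\[
\int_{B_r}|\nabla v_\eta|\ge c\,\eta\,r^{n-1}
\]
for all small $\eta$. Now $\nabla v_\eta=0$ a.e. outside $\{t<u<t+\eta\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{slab}
|B_r\cap\{t<u<t+\eta\}|\ge c\,\eta\,r^n/t\qquad\text{for all small }\eta.
\end{equation}

Define a measure on $(0,\infty)$ by $\mu(S)=\int_{\{u\in S\}}(1+|y|)^{2\sigma-n}dy$. By \eqref{mass}, $\int f\,d\mu<\infty$, and in particular $\mu$ is locally finite. By \eqref{slab} and \eqref{rt},
\[
\liminf_{\eta\to0}\frac{\mu((t,t+\eta))}{\eta}\ge c\,\frac{r^{2\sigma}}t\ge c\,t^{\frac\sigma k-1}\qquad\text{for every }t>t_0.
\]
By Lebesgue's differentiation theorem, $\mu\ge c\,t^{\sigma/k-1}dt$ on $(t_0,\infty)$. Since $\int f\,d\mu<\infty$, this proves \eqref{crit}.
\end{proof}

\subsection{Non-existence results for $\Delta^su=f(u)$}

For this sign we do not have \eqref{Hd}, and the non-local quantity $M(r)$ may be much larger than $A(r)$. We argue instead by descending from a large scale to a fixed one.

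\begin{proposition}\label{necPlus}
If $\liminf_{t\to\infty}f(t)>0$, then every weak solution $u\in\cL_s$ of \eqref{eqf} is bounded in mean.
\end{proposition}

\begin{proof}
Choose $t,b>0$ such that $f\ge b$ on $(t,\infty)$, and put
\[
L(x,r)=r^{-2s}M(x,r)=\int\frac{u(y)\,dy}{(r+|x-y|)^{n+2s}}.
\]
By \eqref{estg}, the set $\{u>t\}$ occupies a proportion at most $CL(x,r)/b$ of $B_r(x)$. So \eqref{estA} gives
\begin{equation}\label{gain}
A(x,r)\le t+C_1r^{2s}L(x,r)^{1+\gamma},\qquad C_1=C_1(n,s,b).
\end{equation}
Let $\kappa=\kappa(n,s,b)>0$ be a small number to be fixed, and define $r_*$ by $\kappa r_*^{2s}=2t$. We claim that $A(x,r_*)\le2t$ for all $x\in\R^n$. The proposition then follows by covering. By translation, it suffices to prove the claim for $x=0$.

By dominated convergence, we can choose an integer $N\ge1$ such that $R=4^Nr_*$ satisfies $L(0,R)\le\kappa$. Put $r_j=4^{-j}R$ and $R_j=2^{-j}R$. We show by induction on $j=0,\dots,N$ that
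\begin{equation}\label{ind}
A(x,r_j)\le\kappa r_j^{2s}\qquad\text{whenever }|x|\le R_j.
\end{equation}
Note that \eqref{ind} at step $i$ implies, by covering,
\begin{equation}\label{cover}
\int_{B_{R_i}\cap B_\rho(z)}u\le C\kappa\,r_i^{2s}\rho^n\qquad\text{for all }z\in\R^n,\ \rho\ge r_i.
\end{equation}

Assume \eqref{ind} at all steps $i<j$, and let $|x|\le R_j$. If $j=0$, then $L(x,r_0)\le CL(0,R)\le C\kappa$. If $j\ge1$, we split the integral $L(x,r_j)$ into three parts.
\begin{itemize}
\item For $|y|\ge R$ we have $|x-y|\ge(R+|y|)/4$. This region contributes at most $C\kappa$.
\item For $y\in B_{R_i}\setminus B_{R_{i+1}}$ with $0\le i\le j-2$, we have $|x-y|\ge R_i/4$. By \eqref{cover}, this annulus contributes at most $C\kappa(r_i/R_i)^{2s}=C\kappa4^{-si}$.
\item On $B_{R_{j-1}}$ we use \eqref{cover} with $i=j-1$, $z=x$ and $\rho=2^lr_{j-1}$, $l\ge0$. This ball contributes at most $C\kappa\sum_{l\ge0}4^{-sl}$.
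\end{itemize}
Thus $L(x,r_j)\le C_2\kappa$ with $C_2=C_2(n,s)$. We fix $\kappa$ so that $C_1(C_2\kappa)^{1+\gamma}\le\kappa/2$. Since $t\le\kappa r_j^{2s}/2$ for $j\le N$, \eqref{gain} gives \eqref{ind} at step $j$. Step $N$ proves the claim.
\end{proof}

\subsection{Existence results}

The first construction follows the fixed point approach of Kusano, Naito and Swanson \cite{KNS} for integer orders. We impose bounds on the derivative of the unknown, which allows $f$ to oscillate arbitrarily.

\begin{proposition}\label{exMinus}
If \eqref{crit} holds, then $\Delta^su=-f(u)$ has a continuous radial solution comparable to $1+|x|^{2k}$.
\end{proposition}

\begin{proof}
Let $\beta=\sigma/k\in(0,1]$ and $\Theta(a)=\int_a^\infty f(t)(t-a)^{\beta-1}dt$. By Fubini's theorem,
\[
\frac1T\int_T^{2T}\Theta(a)\,da\le C\int_T^\infty f(t)t^{\beta-1}dt\to0\qquad\text{as }T\to\infty.
\]
So we can choose $a>0$ with $\Theta(a)$ as small as we wish. The constants below are independent of $a$.

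Let $X$ be the set of locally Lipschitz functions $v$ on $[0,\infty)$ such that
\[
v(0)=a,\qquad r^{2k-1}\le v'(r)\le2r^{2k-1}\quad\text{a.e.}
\]
It is convex and compact in $C_{\rm loc}[0,\infty)$. For $v\in X$ we have $r^{2k}/(2k)\le v-a\le r^{2k}/k$, hence $r^{2\sigma-1}\le C(v-a)^{\beta-1}v'$. Therefore
\begin{equation}\label{tail}
\int_R^\infty f(v(r))\,r^{2\sigma-1}dr\le C\int_{a+R^{2k}/(2k)}^\infty f(t)(t-a)^{\beta-1}dt\qquad\text{for }R\ge0.
\end{equation}
It follows that $w=I_{2\sigma}f(v)$ is a continuous radial function. By \eqref{riesz}, $\langle w\rangle_{B_r}\le C\Theta(a)$ for all $r>0$. Thus $0\le(J^kw)'\le C\Theta(a)r^{2k-1}$. If $\Theta(a)$ is small, the map
\[
\mathcal Tv=a+\frac{r^{2k}}{2k}+J^kI_{2\sigma}f(v)
\]
sends $X$ into $X$. The same estimates give
\[
|\mathcal Tv_1-\mathcal Tv_2|(r)\le Cr^{2k}\int_0^\infty|f(v_1)-f(v_2)|\,\rho^{2\sigma-1}d\rho .
\]
The tails in \eqref{tail} are uniformly small, so $\mathcal T$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $u\in X$. We have $u\in\cL_s$ and $\Delta^ku=c+I_{2\sigma}f(u)\in\cL_\sigma$. By Lemma \ref{lemComp}, $\Delta^su=-f(u)$.
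\end{proof}

For the plus sign and integer $s$, solutions are obtained in \cite{NNPY} from a radial initial value problem. For other orders we use the operator \eqref{K} instead.

\begin{proposition}\label{exPlus}
Let $s$ not be an integer. Assume that $f$ is non-increasing on $[a,\infty)$ for some $a>0$, and that $f(t)\to0$ as $t\to\infty$. Then $\Delta^su=f(u)$ has a continuous radial solution $u\ge a$ tending to infinity.
\end{proposition}

\begin{proof}
For $j\ge1$ let $\chi_j(r)=\min\{1,(2-r/j)_+\}$. Consider the closed convex set of continuous non-decreasing functions $v\ge a$ on $[0,2j]$. For such $v$, the function $\chi_jf(v)$, extended by zero, belongs to $\mathcal M$ and is at most $f(a)$. The map
\[
v\mapsto a+r^{2k}+J^kK_\sigma(\chi_jf(v))
\]
preserves this set; here $r^0=1$ and $J^0$ is the identity. By Lemma \ref{lemK}, the map is continuous and has relatively compact image. Schauder's theorem gives a fixed point $u_j$, which we extend to $[0,\infty)$ by the same formula. Put $g_j=\chi_jf(u_j)$.

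Along a subsequence, $K_\sigma g_j$ converges locally uniformly. Hence $u_j\to u$ and $g_j\to g:=f(u)$ locally uniformly, where $u\ge a$ is non-decreasing.

We claim that $g(r)\to0$ as $r\to\infty$. If $k\ge1$, this follows from $u\ge r^{2k}$. Let $k=0$ and $\eta>0$, and choose $t_\eta$ such that $f<\eta$ on $(t_\eta,\infty)$. Suppose that $g_j(r)\ge2\eta$, and take $r'>r$ with $g_j(r')=\eta$. Then $f(u_j(r'))\ge\eta$. Keeping only $\rho\in[r,r']$ in \eqref{K}, we obtain
\[
t_\eta\ge u_j(r')\ge K_\sigma g_j(r')\ge\psi(1)\,r^{2\sigma}\eta .
\]
This bounds $r$ independently of $j$, and the claim follows.

Thus $g\in\mathcal M$, and $u(r)\to\infty$ because $f$ is positive and continuous. By Lemma \ref{lemK}(c), $u=a+r^{2k}+J^kK_\sigma g$. Since $K_\sigma g$ is non-decreasing, $J^kK_\sigma g\le r^{2k}K_\sigma g$. So Lemma \ref{lemK}(a) gives $u\in\cL_s$, and Lemma \ref{lemComp} gives $\Delta^su=g=f(u)$.
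\end{proof}

The next statement is known: there are explicit solutions for $\alpha=\ps(s)$, and for $\alpha>\ps(s)$ see \cite[Theorem 1.5]{Yang}. We include a proof, since the operator \eqref{K} makes it short.

\begin{proposition}\label{exSuper}
If $n>2s$ and $\alpha\ge\ps(s)$, then $u=I_{2s}(u^\alpha)$ has a positive, bounded, continuous solution.
\end{proposition}

\begin{proof}
Let $\chi_j$ be as above. Consider the map $v\mapsto1-K_s(\chi_jv_+^\alpha)$ on the set of continuous non-increasing functions $v\le1$ on $[0,2j]$. It preserves this set, and by \eqref{K2} it is continuous with relatively compact image. Schauder's theorem gives $u_j=1-K_sg_j$ with $g_j=\chi_j(u_j)_+^\alpha$. As $g_j(0)=1$, the function $u_j$ is strictly decreasing.

Let $0<r\le j$. By \eqref{K}, keeping only $\rho\in[r,2r]$, and by the convexity of $t_+^\alpha$,
\begin{align*}
u_j(r)-u_j(2r)&\ge c\,r^{2s}\big(g_j(r)-g_j(2r)\big)\\
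&\ge c\,\alpha\,r^{2s}\,u_j(2r)_+^{\alpha-1}\big(u_j(r)-u_j(2r)\big).
\end{align*}
Hence $g_j(r)\le C(1+r)^{-2s\alpha/(\alpha-1)}$ for all $r$ and $j$. Since $2s\alpha/(\alpha-1)>2s$, the potentials $I_{2s}g_j$ are locally bounded and equicontinuous. By \eqref{K2}, a subsequence of $u_j$ converges locally uniformly to a non-increasing function $u$ such that
\[
u(0)=1,\qquad u=I_{2s}g-b,\qquad g=u_+^\alpha,
\]
for some $b\in\R$. Both $g$ and $I_{2s}g$ tend to $0$ at infinity, so $b\ge0$.

Suppose that $b>0$. Then $g$ has compact support. Since $t_+^\alpha$ is $C^1$, a bootstrap in H\"older spaces gives $u,g\in C^1$. For $g_\lambda=g(\lambda\,\cdot)$ we have $\int g_\lambda I_{2s}g_\lambda=\lambda^{-n-2s}\int gI_{2s}g$. Differentiating at $\lambda=1$, we get
\[
2\int(x\cdot\nabla g)(u+b)=-(n+2s)\int g\,(u+b).
\]
After integration by parts, this becomes the Pohozaev identity
\[
\Big(\frac{2n\alpha}{\alpha+1}-n-2s\Big)\int u_+^{\alpha+1}+(n-2s)\,b\int g=0.
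\]
The first term is non-negative because $\alpha\ge\ps(s)$, and the second is positive. This contradiction shows that $b=0$.
\end{proof}

\subsection{Conclusion of the proofs}

Part (i) of Theorem \ref{thmf} was proved above. Part (ii) follows from Propositions \ref{necMinus} and \ref{exMinus}. Part (iii) follows from Propositions \ref{necPlus} and \ref{exPlus}, because a positive monotone function with lower limit $0$ decreases to $0$.

\begin{proof}[Proof of Theorems \ref{thmMinus} and \ref{thmPlus}]
Positive continuous weak solutions of \eqref{main} are smooth. This follows by bootstrapping in \eqref{param}: the kernel $E$ is smooth and rapidly decaying away from $0$, and convolution with $E$ gains $2s$ derivatives in the H\"older--Zygmund scale.

\smallskip
\noindent\emph{Growing solutions.} For the minus sign, Theorem \ref{thmf}(ii) shows that they exist exactly under \eqref{condMinus}. For the plus sign and non-integer $s$, Theorem \ref{thmf}(iii) shows that they exist exactly when $\alpha<0$. In both cases they can be chosen positive and smooth.

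Consider the plus sign with $s=m$ an integer. If $\alpha\le1$, Proposition \ref{A} provides a positive solution. If $\alpha>1$, we use the rescaled test function argument, as in \cite[Proposition 4.4]{NNPY}. Take $\phi=\chi(\cdot/R)^q$, where $0\le\chi\le1$ is a cut-off function equal to $1$ on $B_1$, and $q\ge2m\alpha/(\alpha-1)$ is an integer. For any weak solution,
\[
\int u^\alpha\phi\le CR^{-2m}\int u\,\phi^{1/\alpha}\le CR^{-2m+n(\alpha-1)/\alpha}\Big(\int u^\alpha\phi\Big)^{1/\alpha}.
\]
Hence $A(R)\le CR^{-2m/(\alpha-1)}$, and no solution is growing.

\smallskip
\noindent\emph{Solutions bounded in mean.} By Theorem \ref{thmf}(i), they require $n>2s$, $\alpha>0$ and $\eps=(-1)^{k+1}$. The last condition means that $k$ is even for the minus sign and odd for the plus sign. After a change on a null set, such a solution satisfies $u=I_{2s}(u^\alpha)$ everywhere. By Propositions \ref{B} and \ref{exSuper}, a locally bounded one exists exactly when $\alpha\ge\ps(s)$. This proves part (i) of both theorems.

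If $\alpha>\pc(s)$, then $2s<2s\alpha/(\alpha-1)<n$. By homogeneity, a positive multiple of $|x|^{-2s/(\alpha-1)}$ then solves $u=I_{2s}(u^\alpha)$, and so it is a weak solution. If $\alpha<\pc(s)$, there is no solution by Proposition \ref{B}. Finally, let $\alpha=\pc(s)$ and $F(R)=\int_{B_R}u^\alpha$. We have $u\ge cR^{2s-n}F(R)$ in $B_R$. Thus $F(R)\ge cF(R)^\alpha$, and $F$ is bounded. But $u\ge c(1+|x|)^{2s-n}$ gives $F(R)\to\infty$, a contradiction. This proves part (ii) of both theorems.
\end{proof}

\section{Maximum principle type result}\label{sec5}

We finish with the proof of Proposition \ref{MP}. Let $s$ not be an integer, let $\alpha\ge0$, and let $u$ be a continuous weak solution of \eqref{main}. By parts (ii) and (iii) of Theorem \ref{thmf}, $u$ is not growing. By part (i), $n>2s$ and $u=I_{2s}(u^\alpha)$ a.e. Since $u^\alpha\not\equiv0$, we obtain
\[
u(x)\ge c\,(1+|x|)^{2s-n}
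\]
almost everywhere, and then everywhere by continuity. \qed

\begin{thebibliography}{NNPY}

\bibitem[AJS]{AJS} N. Abatangelo, S. Jarohs and A. Salda\~na, \emph{On the maximum principle for higher-order fractional Laplacians}, arXiv:1607.00929.

\bibitem[BG]{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem[CDQ]{CDQ} D. Cao, W. Dai and G. Qin, \emph{Super poly-harmonic properties, Liouville theorems and classification of nonnegative solutions to equations involving higher-order fractional Laplacians}, arXiv:1905.04300.

\bibitem[GN]{GN} Y. Giga and Q.A. Ng\^o, \emph{Exhaustive existence and non-existence results for Hardy--H\'enon equations in $\mathbf R^n$}, arXiv:2201.08159.

\bibitem[KNS]{KNS} T. Kusano, M. Naito and C.A. Swanson, \emph{Radial entire solutions of even order semilinear elliptic equations}, Canad. J. Math. \textbf{40} (1988), 1281--1300.

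\bibitem[Le]{Le} P. Le, \emph{The polyharmonic H\'enon--Lane--Emden conjecture}, arXiv:2611.02448.

\bibitem[Li]{Li} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180; arXiv:math/0307093.

\bibitem[NNPY]{NNPY} Q.A. Ng\^o, V.H. Nguyen, Q.H. Phan and D. Ye, \emph{Exhaustive existence and non-existence results for some prototype polyharmonic equations in the whole space}, arXiv:1802.05956.

\bibitem[NY]{NY} Q.A. Ng\^o and D. Ye, \emph{Existence and non-existence results for the higher order Hardy--H\'enon equation revisited}, arXiv:2007.09652.

\bibitem[XY]{XY} M. Xu and H. Yang, \emph{Liouville theorems for conformal $Q$-curvature equations}, arXiv:2602.14072.

\bibitem[Ya]{Yang} H. Yang, \emph{Liouville-type theorems, radial symmetry and integral representation of solutions to Hardy--H\'enon equations involving higher order fractional Laplacians}, arXiv:2109.09441.

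\end{thebibliography}

\end{document}
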